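\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ex}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bv}{\mathbf v}
\newcommand{\sA}{\mathsf A}
\newcommand{\sI}{\mathsf I}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Monodromy for all parameters]
{The monodromy of the hypergeometric system $\cF_C^{p,m}$ for all parameters}
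\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric system, monodromy representation, reflection group}
\subjclass[2020]{33C70, 32S40}

\begin{document}

\begin{abstract}
We determine the monodromy representation of the hypergeometric system
$\cF_C^{p,m}(a,B)$ of rank $p^m$ for every value of the parameters, the
logarithmic and the reducible cases included. Both the fundamental system
of solutions and the circuit matrices are explicit. Kaneko, Matsumoto, Ohara
and Terasoma obtained such matrices under non-integrality conditions, under
assumptions on vanishing cycles, and up to a diagonal change of basis.
For irreducible systems we also classify the finite monodromy groups and
find the Zariski closure of the reflection subgroup.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction and results of \cite{KMOT2}}
Fix integers $p\ge2$ and $m\ge1$, a vector $a=(a_i)\in\C^p$ and a complex
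$p\times m$ matrix $B=(b_{j,k})$. The system $\cF_C^{p,m}(a,B)$ of
\cite{KMOT1} consists of the equations $\ell_kf=0$ $(1\le k\le m)$, where
$\theta_k=x_k\partial/\partial x_k$ and
\[
\ell_k=\prod_{j=1}^p(\theta_k+b_{j,k}-1)
-x_k\prod_{i=1}^p(\theta_1+\dots+\theta_m+a_i).
\]
The usual normalization $b_{p,k}=1$ will not be needed. For $m=1$ this is
the equation of ${}_pF_{p-1}$, and for $p=2$ it is the system of
Lauricella's $F_C$. It has no singular point in
\[
X=\{x\in\C^m\mid x_1\cdots x_mR(x)\ne0\},\qquad
R(x)=\prod_{z_1^p=x_1,\dots,z_m^p=x_m}(1-z_1-\dots-z_m).
\]
We call the parameters \emph{generic} if, for all choices of the indices,
\begin{align}
a_i-(b_{j_1,1}+\dots+b_{j_m,m})&\notin\Z,\label{eq:irr}\\
b_{j,k}-b_{j',k}&\notin\Z\qquad(j\ne j').\label{eq:nolog}
\end{align}

Kaneko, Matsumoto, Ohara and Terasoma \cite{KMOT2} found generators
$\rho_0,\dots,\rho_m$ of $\pi_1(X)$. Their main theorem
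\cite[Theorem 4.4]{KMOT2} gives the circuit matrices $M_0,\dots,M_m$ of these
loops, with three restrictions. The parameters are generic. The proof uses
statements on twisted cycles which are deferred to a later paper, among them
that $M_0$ is a reflection and that no component of its reflection vector
vanishes. Finally, the formula for $M_0$ contains a diagonal matrix which is
not computed.

Our main theorem, Theorem \ref{th:main}, removes all three restrictions. It
gives a fundamental system of solutions and its circuit matrices for
\emph{every} $(a,B)$. We then determine the reflection subgroup of the
monodromy group of every irreducible system up to Zariski closure, and we
list the finite cases (Theorems \ref{th:ref}, \ref{th:finite} and
\ref{th:zariski}).

Let us describe the earlier work. For $m=1$, the irreducible monodromy groups
were found by Levelt \cite{Le} and classified by Beukers and Heckman
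\cite{BH}. For $p=2$, circuit matrices are given in \cite{G1} and \cite{Ma},
and Goto and Matsumoto \cite{GM} dispensed with \eqref{eq:nolog} while keeping
\eqref{eq:irr}. A subsystem of a reducible $F_C$ is treated in \cite{Ban}.
Still for $p=2$, the finite irreducible cases are due to Kato \cite{Ka}, Bod
\cite{Bo} and Goto \cite{G2}, and Zariski closures are studied by Goto and
Koike \cite{GK}. The circuit matrices for $(p,m)=(3,2)$ are in \cite{KMO}.
Matsubara-Heo and Oshima \cite{MO} study the rank, the reducibility and
connection problems for a larger class of systems; we claim no novelty for
the rank or for the irreducibility criterion, which we reprove in passing.
For $A$-hypergeometric systems, \cite{SV} computes the monodromy in the
non-resonant quasi-symmetric case, and \cite{Be} gives a test for
algebraicity which applies to one parameter value at a time. We know of no
earlier determination of the monodromy of $\cF_C^{p,m}(a,B)$ for all
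parameters, even for $p=2$, and of no list of the finite cases with $p\ge3$
and $m\ge2$.

\subsection{Outline of this paper}
\subsubsection{Generic parameters}
In \S\ref{sec:generic} we show that, once the series solutions are normalized
by gamma factors, continuation along $\rho_0$ adds one and the same solution
$\bv$ to each of them. In one variable this goes back to N{\o}rlund \cite{No}.
We compute $\bv$ by induction on $m$. The use of the divisor $x_m=0$ for such
an induction is taken from \cite{Ma} and \cite{KMOT2}. From \cite{KMOT2} we
use only the unconditional results on $\pi_1(X)$.

\subsubsection{Arbitrary parameters}
In \S\ref{sec:main} we replace the series by sums of residues, following the
idea of the Frobenius method. The integrands depend on which numbers
$a_i+\sum_k(1-b_{j_k,k})$ are non-positive integers. These solutions form a
basis at the given parameter and deform holomorphically with it, so their
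circuit matrices are limits of generic ones.

\subsubsection{The monodromy group}
In \S\ref{sec:group} we follow the strategy of \cite{BH}, which was applied
to $F_C$ in \cite{Ka}, \cite{GK} and \cite{G2}. The list of finite groups
has members with no analogue for $p=2$. For example, the system
$\cF_C^{4,2}(a,B)$ with
\begin{equation}\label{eq:example}
a=\Big(\frac1{20},\frac9{20},\frac{13}{20},\frac{17}{20}\Big),\qquad
{}^tB=\begin{pmatrix}1/3&1/2&5/6&1\\1/6&1/2&2/3&1\end{pmatrix}
\end{equation}
has finite monodromy, with reflection subgroup $W(E_8)\times W(E_8)$.

\subsection{Notations}
We write $[p]=\{1,\dots,p\}$, $\N=\{0,1,\dots\}$ and
$\ex(z)=\exp(2\pi\sqrt{-1}z)$. For a vector $s$, the symbol $|s|$ is the sum
of its entries, and $1_k$ is the $k$-th unit vector. Indices
$J=(j_1,\dots,j_m)\in[p]^m$ are ordered entrywise. We put
\begin{gather*}
\alpha_i=\ex(a_i),\qquad \mu_{j,k}=1-b_{j,k},\qquad y_{j,k}=\ex(\mu_{j,k}),\\
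\mu_J=(\mu_{j_1,1},\dots,\mu_{j_m,m}),\qquad Y_J=y_{j_1,1}\cdots y_{j_m,m},\\
P_k(t)=\prod_{j=1}^p(t-y_{j,k}),\qquad Q(t)=\prod_{i=1}^p(t-\alpha_i^{-1}).
\end{gather*}
Thus \eqref{eq:irr} says that $Q(Y_J)\ne0$ for all $J$. The continuation of a
solution $\psi$ along a loop $\rho$ is written $\psi M_\rho$, so that matrices
act on row vectors, and $M_k=M_{\rho_k}$. A \emph{reflection} is an invertible
linear map $r$ such that $r-1$ has rank one.

\section{Fundamental group and the space of solutions}
\subsection{Generators of the fundamental group}
By the triangle inequality, the contractible set
$\Omega=\{x\in\mathbb R_{>0}^m\mid\sum_kx_k^{1/p}<1\}$ lies in $X$, and the
connected set $\Sigma=\{x\in\mathbb R_{>0}^m\mid\sum_kx_k^{1/p}=1\}$ consists
of smooth points of $R=0$. We take the base point in $\Omega$ near the origin,
with the principal branch of $x^s$. For $k\ge1$, the loop $\rho_k$ turns
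$x_k$ once positively around $0$. The loop $\rho_0$ approaches a point of
$\Sigma$ within $\Omega$, makes a positive turn around $R=0$, and returns.
Its class does not depend on the point of $\Sigma$.

\begin{fact}[{\cite[Theorems 2.3 and 2.9]{KMOT2}}]\label{fact:pi}
The loops $\rho_0,\dots,\rho_m$ generate $\pi_1(X)$, and
$\rho_1,\dots,\rho_m$ commute. Let $m\ge2$, and let $\iota(\rho'_0)$ be the
loop on which $x_m$ is a small positive constant and
$x'=(x_1,\dots,x_{m-1})$ runs through the loop $\rho_0$ for $m-1$ variables.
Then
\[
\iota(\rho_0')=\rho_0\,(\rho_m\rho_0\rho_m^{-1})\cdots
(\rho_m^{p-1}\rho_0\rho_m^{1-p}).
\]
\end{fact}

\subsection{Solutions}
\begin{lemma}\label{lem:rank}
Locally on $X$, the system is equivalent to an integrable Pfaffian system of
rank $p^m$ whose coefficients are holomorphic in $(x,a,B)$. In particular,
the space $\cV$ of solutions at the base point has dimension $p^m$ for all
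$(a,B)$, and analytic continuation preserves holomorphic dependence on
$(a,B)$.
\end{lemma}
\begin{proof}
The operators $\ell_k$ commute. Indeed, for a polynomial $q$ and
$\theta=\sum_k\theta_k$, the product
$x_kq(\theta)\,x_lq(\theta)=x_kx_lq(\theta+1)q(\theta)$ is symmetric in $k,l$,
and the other terms commute trivially. The principal symbol of $\ell_k$ is
$\xi_k^p-x_k|\xi|^p$, where $\xi_k$ is the symbol of $\theta_k$. At a common
zero $\xi\ne0$ we have $|\xi|\ne0$, and $z=\xi/|\xi|$ shows that $R(x)=0$.
So at each point of $X$ the symbols form a regular sequence, with a quotient
of dimension $p^m$.

Let $\mathcal O$ be the sheaf of holomorphic functions of $(x,a,B)$, and
$\mathcal D=\mathcal O\langle\theta_1,\dots,\theta_m\rangle$. Filter the
Koszul complex of the $\ell_k$ on $\mathcal D$ by order. The graded complex is
the Koszul complex of the symbols, which is a resolution. Hence
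$\operatorname{gr}(\mathcal D/\sum\mathcal D\ell_k)$ is the quotient of
$\mathcal O[\xi]$ by the symbols, and $\mathcal D/\sum\mathcal D\ell_k$ is
locally free of rank $p^m$.
\end{proof}

We set
\[
c(s)=\frac{\prod_i\Gamma(a_i+|s|)}{\prod_{j,k}\Gamma(b_{j,k}+s_k)},\qquad
\phi_J(x)=\sum_{n\in\N^m}c(\mu_J+n)\,x^{\mu_J+n},
\]
the latter for generic parameters. Stirling's formula and the inequality
$|n|!\le m^{|n|}\prod_kn_k!$ give
\begin{equation}\label{eq:bound}
c(s+n)=O(C^{|n|})\qquad(n\in\N^m,\ |n|\to\infty),
\end{equation}
uniformly for $(s,a,B)$ in a compact set. So $\phi_J$ converges near the
origin. It is a solution by the functional equation of $\Gamma$, and its
leading coefficient is not zero. Thus the $\phi_J$ form a basis of $\cV$, and
\begin{equation}\label{eq:Mk}
\phi_JM_k=y_{j_k,k}\,\phi_J\qquad(1\le k\le m).
\end{equation}

\section{Monodromy representation for generic parameters}\label{sec:generic}
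In this section the parameters are generic.

\begin{proposition}\label{prop:generic}
For every $J$ we have $\phi_JM_0=\phi_J+\bv$, where
\[
\bv=\sum_{J}g_J\phi_J,\qquad
g_J=-\frac{Q(Y_J)}{Y_J\prod_{k=1}^mP_k'(y_{j_k,k})}.
\]
\end{proposition}

\begin{remark}
The $g_J$ are non-zero, and they are proportional to the numbers $h_J$ of
\cite[Definition 4.1]{KMOT2}. So the two assumptions on $M_0$ quoted in the
introduction hold. The vanishing cycle component basis of \cite{KMOT2} is
$\{g_J\phi_J\}$, and in this basis Proposition \ref{prop:generic} becomes the
formula of their main theorem.
\end{remark}

\subsection{The fixed hyperplane of $M_0$}
\begin{lemma}\label{lem:hyper}
All differences $\phi_J-\phi_{\tilde J}$ are fixed by $M_0$.
\end{lemma}
\begin{proof}
First let $m=1$ and $j\ne\tilde j$. For $s_0$ large, $c(s)$ is holomorphic and
of polynomial growth on $\Re s\ge s_0$. The periodic function
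\[
K(s)=\pi\cot\pi(s-\mu_{j,1})-\pi\cot\pi(s-\mu_{\tilde j,1})
\]
is $O(e^{-2\pi|\operatorname{Im}s|})$ as $\operatorname{Im}s\to\pm\infty$.
Choose $s_0$ so that the line $\Re s=s_0$ avoids its poles. The integral of
$-c(s)K(s)x^s/(2\pi\sqrt{-1})$ upwards along this line is holomorphic for
$|\arg x|<2\pi$. For $0<x<1$ we move the line to the right and find that the
integral equals $\phi_j-\phi_{\tilde j}$, up to finitely many monomials.
Hence $\phi_j-\phi_{\tilde j}$ is holomorphic on $\Re x>0$.

Now let $m\ge2$. It suffices to treat indices which differ in one entry, and
by symmetry we may take the last one. Let $J'=(j_1,\dots,j_{m-1})$, and write
\[
f=x'^{-\mu_{J'}}(\phi_J-\phi_{\tilde J})=\sum_{n\in\N^{m-1}}f_n(x_m)\,x'^{n}.
\]
Each $f_n$ is a constant multiple of a one-variable difference, with $a_i$
replaced by $a_i+|\mu_{J'}+n|$. So it is holomorphic on $\Re x_m>0$.

Let $L$ be the union of the segment $[0,3/4]$ and the circle
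$|x_m-1|=1/4$. Since $R(0,x_m)$ is a power of $1-x_m$, there is a closed
polydisc $U$ of radius $r>0$ about $x'=0$ such that $R\neq0$ on $U\times L$.
We continue $f$ as $x_m$ moves in $L-\{0\}$, for $x'\in U$ with non-zero
coordinates. It remains single-valued in $x'$, and its Laurent coefficients
in $x'$ are the continuations of the $f_n$. Cauchy's inequality gives
$f_n=O(r^{-|n|})$ on the circle, and the maximum principle gives the same
bound inside it. Therefore $f$ is holomorphic for $x'$ in the interior of $U$
and $|x_m-1|<1/4$. We can represent $\rho_0$ by a loop in the $x_m$-plane,
with $x'$ positive and small, whose turn takes place in this region. The
lemma follows.
\end{proof}

Let $w$ be the linear form on $\cV$ with $w(\phi_J)=1$ for all $J$. By the
lemma there is a solution $\bv=\sum g_J\phi_J$ such that
\begin{equation}\label{eq:M0}
\psi M_0=\psi+w(\psi)\bv\qquad(\psi\in\cV).
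\end{equation}
It remains to compute the $g_J$.

\subsection{Case $m=1$}
The exponents of $\ell_1$ at the regular singular point $\infty$ are the
$a_i$. So the characteristic polynomial of $M_0M_1$ is $Q$. By \eqref{eq:Mk}
and \eqref{eq:M0} it is also
\[
P_1(t)\Big(1-\sum_j\frac{g_jy_{j,1}}{t-y_{j,1}}\Big).
\]
Putting $t=y_{j,1}$, we get $g_j=-Q(y_{j,1})/(y_{j,1}P_1'(y_{j,1}))$.

\subsection{Computation of the reflection vector}
\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $m\ge2$, and assume the result for $m-1$. Write $y_j=y_{j,m}$, and let
$N_0$ be the circuit transformation along $\iota(\rho'_0)$. The function
$x_m^{-\mu_{j,m}}\phi_{(J',j)}$ is holomorphic at $x_m=0$. Its value there is
a non-zero constant, depending only on $j$, times the solution $\phi_{J'}$ of
the system in $m-1$ variables with parameters $a_i+\mu_{j,m}$ and the first
$m-1$ columns of $B$. These parameters are generic, and their polynomial $Q$
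is $y_j^{-p}Q(y_jt)$.

Continuation along $\iota(\rho_0')$ preserves single-valuedness in $x_m$ and
commutes with taking Laurent coefficients in $x_m$. Hence $N_0$ preserves the
span $\cV_j$ of the $\phi_{(J',j)}$, and acts on it as $M_0$ does for that
system. By the induction hypothesis,
\[
\phi_{(J',j)}N_0=\phi_{(J',j)}+\bv_j,\qquad
\bv_j=-\sum_{J'}\frac{y_j^{-p}Q(y_jY_{J'})}
{Y_{J'}\prod_{k<m}P_k'(y_{j_k,k})}\,\phi_{(J',j)}.
\]
Fix $J'$ and put $u=\sum_j\phi_{(J',j)}/P_m'(y_j)$. By Lagrange
interpolation, $w(uM_m^i)=\sum_jy_j^i/P_m'(y_j)$ is $0$ for $0\le i\le p-2$
and $1$ for $i=p-1$. Thus $u$ is fixed by all factors of the product in Fact
\ref{fact:pi} except the last one, and $uN_0=u+\bv M_m^{1-p}$. It follows that
\[
\bv=(uN_0-u)M_m^{p-1}=\sum_j\frac{y_j^{p-1}}{P_m'(y_j)}\,\bv_j,
\]
which is the required formula.
\end{proof}

\section{Explicit forms of circuit matrices}\label{sec:main}
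Now $(a,B)$ is arbitrary. A permutation of the entries in a column of $B$
does not change the system, so we arrange that
\begin{equation}\label{eq:order}
\Re b_{1,k}\le\Re b_{2,k}\le\dots\le\Re b_{p,k}\qquad(1\le k\le m).
\end{equation}

\subsection{Fundamental system of solutions}
\begin{definition}\label{def:psi}
For $J\in[p]^m$ we put
\begin{gather*}
I_J=\{i\in[p]\mid a_i+|\mu_{J'}|\in-\N\text{ for some }J'\le J\},\\
Q_J(t)=\prod_{i\in I_J}(t-\alpha_i^{-1}),\qquad
S_J=\bigcup_{J'\le J}(\mu_{J'}+\N^m),
\end{gather*}
and
\[
\psi_J(x)=\sum_{\sigma\in S_J}\operatorname*{Res}_{s=\sigma}\
\frac{Q_J(\ex(|s|))\,c(s)\,x^s}{\prod_k\prod_{j\le j_k}(\ex(s_k)-y_{j,k})}
\,d\ex(s_1)\cdots d\ex(s_m).
\]
The residue is $(2\pi\sqrt{-1})^{-m}$ times the integral over a small torus
about $\sigma$. Note that $Q_{J'}$ divides $Q_J$ if $J'\le J$.
\end{definition}

\begin{proposition}\label{prop:basis}
\begin{enumerate}
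\item Keep the sets $I_J$ and the tori fixed, and let the parameters vary near
$(a,B)$. Then $\psi_J$ converges near the origin and is a solution depending
holomorphically on the parameters. At generic parameters,
\begin{equation}\label{eq:divided}
\psi_J=\sum_{J'\le J}
\frac{Q_J(Y_{J'})}{\prod_k\prod_{j\le j_k,\ j\ne j'_k}(y_{j'_k,k}-y_{j,k})}
\,\phi_{J'}.
\end{equation}
\item At $(a,B)$, the $\psi_J$ form a basis of $\cV$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By the reflection formula for $\Gamma$, the integrand is $x^sds$ times a
nowhere vanishing entire function times
\begin{equation}\label{eq:MB}
\frac{\prod_{i\notin I_J}\Gamma(a_i+|s|)}{\prod_{i\in I_J}\Gamma(1-a_i-|s|)}
\cdot\prod_{k=1}^m
\frac{\prod_{j\le j_k}\Gamma(\mu_{j,k}-s_k)}
{\prod_{j>j_k}\Gamma(1-\mu_{j,k}+s_k)}.
\end{equation}
By the definition of $I_J$, the first quotient is holomorphic at each point
of $S_J$. The set $S_J$ is finite modulo $\Z^m$. So we can use tori of one
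small radius, bounding disjoint polydiscs on which the first quotient is
holomorphic and whose factors contain no pole of the second product away from
their centers. After a small change of the parameters, the first quotient is
still holomorphic on the polydiscs and no pole has crossed a torus. By
\eqref{eq:bound}, the sum of the integrals converges uniformly for small $x$.

At generic parameters the poles are simple in each variable. The enclosed
ones are the points $\mu_{J'}+n$ with $J'\le J$ and $n\in\N^m$, and summing
their residues gives \eqref{eq:divided}. Generic parameters are dense, so
$\psi_J$ is always a solution.

(2) Each $\psi_J$ is a series in the $x^\sigma$ with coefficients polynomial in
the $\log x_k$. Let $\nu_{j,k}$ be the number of $l<j$ with
$\mu_{l,k}=\mu_{j,k}$. Consider the coefficient in $\psi_J$ of
\[
x^{\mu_{J'}}\prod_k(\log x_k)^{\nu_{j'_k,k}}.
\]
By \eqref{eq:order}, for $l\le j$ the function $\Gamma(\mu_{l,k}-s_k)$ has a
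pole at $s_k=\mu_{j,k}$ only if $\mu_{l,k}=\mu_{j,k}$. If $j'_k>j_k$ for some
$k$, then \eqref{eq:MB} has a pole of order at most $\nu_{j'_k,k}$ along
$s_k=\mu_{j'_k,k}$, and the coefficient is zero.

Let $J'=J$. At $s=\mu_J$, the arguments of all gamma functions in the
denominators of \eqref{eq:MB} have real part at least $1$. This follows from
\eqref{eq:order} and the definition of $I_J$. So the pole has order exactly
$\nu_{j_k,k}+1$ in $s_k$, with non-zero leading coefficient, and our
coefficient is not zero. The matrix of these coefficients is thus triangular
and invertible. We conclude by Lemma \ref{lem:rank}.
\end{proof}

\subsection{Main Theorem}
Let $e_J$ be the unit row vector corresponding to $\psi_J$, and put
$\mathbf p=(p,\dots,p)$. Let $h_d$ be the complete homogeneous symmetric
polynomial of degree $d$, with $h_d=0$ for $d<0$. Writing
$Q_J(t)=\sum_rq_{J,r}t^r$, we define a row vector $\mathbf w=(w_J)$ by
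\[
w_J=\sum_rq_{J,r}\prod_{k=1}^mh_{r-j_k+1}(y_{1,k},\dots,y_{j_k,k}).
\]

\begin{theorem}[Main Theorem]\label{th:main}
Let $(a,B)$ be arbitrary, with the columns of $B$ ordered as in
\eqref{eq:order}. With respect to the basis $\{\psi_J\}$, the circuit matrices
of $\cF_C^{p,m}(a,B)$ are given by
\begin{align}
e_JM_k&=y_{j_k,k}\,e_J+e_{J-1_k}\,\frac{Q_J}{Q_{J-1_k}}(M)
\qquad(1\le k\le m),\label{eq:mainMk}\\
M_0&=I-{}^t\mathbf w\;e_{\mathbf p}\,\frac{Q}{Q_{\mathbf p}}(M)\,M^{-1}.
\label{eq:mainM0}
\end{align}
Here $M=M_1\cdots M_m$, and the last term of \eqref{eq:mainMk} is omitted if
$j_k=1$.
\end{theorem}

The quotients in these formulas are polynomials. The right side of
\eqref{eq:mainMk} involves only the rows of $M_1,\dots,M_m$ with index at most
$J-1_k$. So it determines these triangular matrices row by row. All entries of
$M_0,\dots,M_m$ lie in $\Z[\alpha_i^{\pm1},y_{j,k}^{\pm1}]$.

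\begin{proof}
Let the parameters vary as in Proposition \ref{prop:basis}. The $\psi_J$
remain a basis, and by Lemma \ref{lem:rank} their circuit matrices vary
continuously. So it suffices to prove the formulas, for the fixed sets $I_J$,
at generic parameters.

By \eqref{eq:Mk}, the operator $M_k-y_{j_k,k}$ multiplies the term of index
$J'$ in \eqref{eq:divided} by $y_{j'_k,k}-y_{j_k,k}$. This kills the terms
with $j'_k=j_k$ and cancels one factor of the denominator in the others. Since
$\phi_{J'}M=Y_{J'}\phi_{J'}$, we obtain \eqref{eq:mainMk}.

Comparing \eqref{eq:divided} for $J=\mathbf p$ with Proposition
\ref{prop:generic}, we find
\[
\bv=-\psi_{\mathbf p}\,(Q/Q_{\mathbf p})(M)\,M^{-1}.
\]
The number $w(\psi_J)$ is the sum of the coefficients in \eqref{eq:divided}.
This is the divided difference of $Q_J(t_1\cdots t_m)$, taken in each $t_k$ at
the nodes $y_{1,k},\dots,y_{j_k,k}$. The divided difference of $t^r$ at $j$
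nodes is $h_{r-j+1}$. So $w(\psi_J)=w_J$, and \eqref{eq:M0} gives
\eqref{eq:mainM0}.
\end{proof}

\begin{remark}
If all $I_J$ are empty, for instance under \eqref{eq:irr}, then
\[
e_JM_k=y_{j_k,k}e_J+e_{J-1_k},\qquad
M_0=I-{}^te_{(1,\dots,1)}\,e_{\mathbf p}\,Q(M)M^{-1}.
\]
In general the answer does not depend only on the parameters modulo $\Z$.
Take $m=1$, $p=2$, ${}^tB=(1,3)$ and $a_2\notin\Z$. Then $M_1=I$ for
$a_1=1,2$, while $M_1$ is a Jordan block for every other integer $a_1$.
\end{remark}

\subsection{Composition factors}
Let $T=t_1\cdots t_m$ and
$A=\C[t_1,\dots,t_m]/(P_1(t_1),\dots,P_m(t_m))$. For $f\in A$, let $\res f$ be
the coefficient of $T^{p-1}$ in the basis $\{t^n\mid0\le n_k<p\}$. The pairing
$\res(fg)$ is non-degenerate. If the $P_k$ have simple roots, then
$\res f=\sum_Jf(y_{j_1,1},\dots,y_{j_m,m})/\prod_kP'_k(y_{j_k,k})$.

By Theorem \ref{th:main}, formula \eqref{eq:M0} holds for all parameters, with
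$w$ and $\bv$ continuous along the deformation. Passing to the limit from
Proposition \ref{prop:generic}, we see that $\cV$ is an $A$-module with $t_k$
acting as $M_k$, and that
\begin{equation}\label{eq:Theta}
w(\bv f)=\Theta(f):=-\res\big(f\,Q(T)/T\big)\qquad(f\in A).
\end{equation}
Put $\delta_0=(-1)^{p-1}\prod_i\alpha_i$ and
$\delta_k=(-1)^{p-1}\prod_jy_{j,k}$. Then $Q(0)=-1/\delta_0$ and
$\res T^{-1}=1/(\delta_1\cdots\delta_m)$, so
\begin{equation}\label{eq:lambda}
\lambda:=\det M_0=1+\Theta(1)=(\delta_0\delta_1\cdots\delta_m)^{-1}.
\end{equation}

\begin{cor}\label{cor:factors}
\begin{enumerate}
\item The loop $\rho_0$ acts non-trivially on at most one composition factor
of $\cV$. Such a factor exists if and only if $Q(T)A\ne0$, and then it has the
dimension of $Q(T)A$. All other factors have dimension one.
\item The representation $\cV$ is irreducible if and only if \eqref{eq:irr}
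holds. In this case it is isomorphic to $A$, with
\begin{equation}\label{eq:Levelt}
fM_k=t_kf\quad(1\le k\le m),\qquad fM_0=f+\Theta(f)\cdot1.
\end{equation}
\end{enumerate}
\end{cor}
\begin{proof}
The spaces $U=\bv A$ and $U_0=\{\psi\in U\mid w(\psi A)=0\}$ are
subrepresentations. The loop $\rho_0$ acts trivially on $U_0$ and on $\cV/U$,
so $\pi_1(X)$ acts on them through an abelian group. A subrepresentation of
$U$ not contained in $U_0$ has an element with $w\ne0$, and so contains $\bv$.
Hence $U/U_0$ is irreducible or zero. By \eqref{eq:Theta} it is the quotient
of $A$ by the annihilator of $Q(T)$. This proves (1). It also proves (2),
because $Q(T)$ is a unit of $A$ exactly when all $Q(Y_J)$ are non-zero.
\end{proof}

Formula \eqref{eq:Levelt} is an analogue of Levelt's normal form. Reflections
of this shape are familiar from mirror symmetry; see \cite{Ho}.

\section{The monodromy group}\label{sec:group}
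We assume \eqref{eq:irr} from now on. By \eqref{eq:Levelt}, the representation
depends only on the multisets
\[
\cY_0=\{\alpha_1,\dots,\alpha_p\},\qquad
\cY_k=\{y_{1,k},\dots,y_{p,k}\}\quad(1\le k\le m).
\]
Let $\Mon$ be the monodromy group. The \emph{reflection subgroup} $\Rf$ is
generated by the conjugates of $M_0$. By Fact \ref{fact:pi}, it is the image
of the kernel of $\pi_1(X)\to\pi_1((\C^\times)^m)=\Z^m$.

For $0\le k\le m$, let $d_k$ be the number of $\chi\in\C^\times$ with
$\chi\cY_k=\cY_k$. We put
\[
n_k=p/d_k,\qquad N=\frac{n_0n_1\cdots n_m}{\gcd(n_0,\dots,n_m)}.
\]
Let $\bar\cY_k$ be the multiset of the $n_k$ numbers $y^{d_k}$, one for each
orbit in $\cY_k$ of the $d_k$-th roots of unity. We say that $\cY_k$ has
\emph{type} $\mathsf S$ if $\bar\cY_k$ is a scalar multiple of $\mathsf S$.
The types we need are
\[
\sA_n=\{\ex(j/(n+1))\mid1\le j\le n\},\qquad \sI_\nu=\{1,\ex(\nu)\};
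\]
the types $\sA_2$ and $\sI_{1/3}$ coincide. A \emph{twist} replaces each
$\cY_k$ by $\chi_k\cY_k$, where $\chi_0\cdots\chi_m=1$.

\subsection{Statements}
\begin{theorem}\label{th:ref}
The $\Rf$-module $\cV$ is a sum of $p^m/N$ irreducible summands of dimension
$N$. The group $\Rf$ is a direct product of $p^m/N$ copies of an irreducible
reflection group $G\subset GL_N(\C)$, each acting on one summand. Twists and
permutations of $\cY_0,\dots,\cY_m$ do not change $G$.

If $n_1=\dots=n_m=1$, twist so that $P_k=t^p-1$ for $k\ge1$. Then $G$ is the
same as for the one-variable equation with parameters $(\cY_0,\cY_1)$.
\end{theorem}

Thus, if $m=1$ or at most one $n_k$ exceeds $1$, the group $G$ is one of those
classified in \cite{BH}. The next two theorems cover all other cases.

\begin{theorem}\label{th:finite}
Suppose that $m\ge2$ and that at least two of the $n_k$ exceed $1$. Then $G$
is finite if and only if $\lambda=-1$ and one of the following holds.
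\begin{enumerate}
\item[(a)] Exactly two of the $n_k$ exceed $1$, and the corresponding pair of
types is one of
\begin{gather*}
(\sA_2,\sA_2),\quad(\sA_2,\sA_3),\quad(\sA_2,\sA_4),\\
(\sA_2,\sI_{1/4}),\quad(\sA_2,\sI_{1/5}),\quad(\sA_2,\sI_{2/5}),\quad
(\sI_{1/5},\sI_{2/5}).
\end{gather*}
\item[(b)] $m=2$, $n_0=n_1=n_2=2$, and for some $y\in\bar\cY_2$ the Gauss
equation with parameters $(y\bar\cY_0,\bar\cY_1)$ has finite projective
monodromy, that is, it is in Schwarz's list.
\item[(c)] $m=2$, $p=4d$, and up to a twist and a permutation the $\cY_k$ are
the sets of roots of $f_k(t^d)$, where
\[
f_0=t^4+t^3+t^2+t+1,\qquad f_1=t^4+t^2+1,\qquad f_2=t^4-t^2+1.
\]
\end{enumerate}
The group $\Mon$ is finite if and only if $G$ is finite and all parameters
are rational.
\end{theorem}

For $p=2$ this agrees with the lists of \cite{Ka} and \cite{G2}.

\begin{theorem}\label{th:zariski}
Suppose that $m\ge2$, that at least two of the $n_k$ exceed $1$, and that $G$
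is infinite. If $(\cY_0^{-1},\dots,\cY_m^{-1})$ is a twist of
$(\cY_0,\dots,\cY_m)$, then $\lambda=\pm1$, and the Zariski closure $\bar G$ is
$Sp_N$ for $\lambda=1$ and $O_N$ for $\lambda=-1$. Otherwise $\bar G$ contains
$SL_N$.
\end{theorem}

\subsection{Operations on the parameters}
\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item A twist fixes $M_0$ and multiplies $M_k$ by $\chi_k$ for $k\ge1$.
\item A permutation of $\cY_0,\dots,\cY_m$ does not change $\Mon$ and $\Rf$,
up to conjugacy. The representation $\cV$ determines each $\cY_k$.
\item Let $m\ge2$, suppose that no $\cY_l$ has a repeated element, and let
$y\in\cY_k$. Delete $\cY_k$ and multiply one of the other sets by $y$. The
resulting system, the \emph{restriction at $y$}, has
$\lambda_y=\lambda\delta_k/y^p$ in place of $\lambda$. Its reflection subgroup
is a subquotient of $\Rf$.
\item The dual of $\cV$ has the parameters $\cY_0^{-1},\dots,\cY_m^{-1}$.
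\end{enumerate}
\end{lemma}
\begin{proof}
(1) Multiply the solutions by $x^u$, where $\ex(u_k)=\chi_k$.

(2) Put $\mu_{i,0}=a_i$, replace $x_k$ by $(-1)^px_k/x_0$, and regard a
solution $f$ as a function of $x_0,\dots,x_m$ of degree zero. The system then
says that $x_k^{-1}\prod_j(\theta_k-\mu_{j,k})f$ is the same for all
$k\in\{0,\dots,m\}$. This is symmetric in $k$, and so is the singular locus.
For $k\ge1$ the characteristic polynomial of $M_k$ is $P_k^{p^{m-1}}$, so it
determines $\cY_k$. The case $k=0$ follows by symmetry.

(3) By (1) and (2) we may assume that $k=m$, $y=y_{j,m}$, and that $\cY_0$ is
multiplied by $y$. In the proof of Proposition \ref{prop:generic} we saw that
$N_0\in\Rf$ and $M_1,\dots,M_{m-1}$ act on $\cV_j$ by the monodromy of this
system. The value of $\lambda_y$ comes from \eqref{eq:lambda}.

(4) Let $\vee$ denote inversion of all $\alpha_i$ and $y_{j,k}$. It multiplies
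$Q(Y_J)/Y_J$ by $-\delta_0Y_J^{2-p}$ and $P_k'(y_{j,k})$ by
$y_{j,k}^{2-p}/\delta_k$. Hence
\begin{equation}\label{eq:vee}
g_J^\vee=-g_J/\lambda,\qquad
\Theta^\vee(f(t))=-\lambda^{-1}\Theta(f(t^{-1})),
\end{equation}
the second identity holding for all parameters by continuity. As in the proof
of Corollary \ref{cor:factors}, an irreducible representation in which
$\rho_0$ acts by \eqref{eq:M0} is determined by the functional
$f\mapsto w(\bv f)$ on Laurent polynomials. Since
$\psi M_0^{-1}=\psi-\lambda^{-1}w(\psi)\bv$, this functional for the dual is
$-\lambda^{-1}\Theta(f(t^{-1}))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ref}]
The group $\Rf$ is normal in the irreducible group $\Mon$. So $\cV$ is a
semisimple $\Rf$-module, and its isotypic components are permuted
transitively. A reflection acts non-trivially on exactly one irreducible
summand. Hence the isotypic components are irreducible, and $\Rf$ is a direct
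product as stated.

Let $r$ be the number of summands. The group $\Z^m$ acts on
$\operatorname{End}_{\Rf}\cV=\C^r$ by a transitive permutation representation,
which is a sum of $r$ distinct characters. These are the characters $\chi$
with $\cV\otimes\chi\simeq\cV$. By Lemma \ref{lem:ops}, they are the twists
which fix every $\cY_k$. Therefore
$r=\prod_kd_k/\operatorname{lcm}(d_k)=p^m/N$.

Let $P_k=t^p-1$ for $k\ge1$. Then $\Theta(t^n)=0$ unless $t^n$ is a power of
$T$ in $A$, and $\Theta(T^i)$ is independent of $m$. The group $\Rf$ is
generated by the maps $f\mapsto f+\Theta(ft^{-n})t^n$. Those for which $t^n$
is a power of $T$ act on $\C[T]/(T^p-1)$ as in the case $m=1$, and the others
act trivially on it. This proves the last assertion.
\end{proof}

\subsection{The invariant Hermitian form}
Suppose that each $\cY_k$ consists of distinct points of the unit circle.
Number the real $\tau$ with $\ex(\tau)\in\cY_k$ as an increasing sequence
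$(\tau_{j,k})_{j\in\Z}$, so that $\tau_{j+p,k}=\tau_{j,k}+1$. We write
\[
p\,\tau_{j,k}=j+\gamma_k+\epsilon_{j,k},\qquad\gamma=\gamma_0+\dots+\gamma_m,
\]
where the sequence $(\epsilon_{j,k})_j$ is periodic with mean zero. Its least
period is $n_k$, and it is the same for $\bar\cY_k$ as for $\cY_k$. We have
$\ex(\gamma_k)=\delta_k$, and hence
\begin{equation}\label{eq:lambday}
\lambda=\ex(-\gamma),\qquad
\lambda_y=\ex(-\gamma-\epsilon_{j,k})\quad\text{for }y=\ex(\tau_{j,k}).
\end{equation}
A shift of the numbering changes $\gamma$ by an integer, and any integer can
be obtained.

\begin{lemma}\label{lem:herm}
In this situation $\cV$ has a non-degenerate invariant Hermitian form, unique
up to a real factor. The following are equivalent.
\begin{enumerate}
\item The form is definite.
\item For every $k\ge1$ and all $y_l\in\cY_l$ $(l\ne0,k)$, the sets
$\cY_0^{-1}$ and $(\prod_ly_l)\cY_k$ interlace on the circle.
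\item For a suitable numbering and all $j_0,\dots,j_m$,
\begin{equation}\label{eq:D}
\begin{aligned}
\gamma+\textstyle\sum_k\epsilon_{j_k,k}&>0&&\text{if }\textstyle\sum_kj_k\equiv0\pmod p,\\
\gamma+\textstyle\sum_k\epsilon_{j_k,k}&<1&&\text{if }\textstyle\sum_kj_k\equiv-1\pmod p.
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:vee}, $\bar g_J=-g_J/\lambda$. Choose $\kappa\ne0$ with
$\bar\kappa=-\kappa/\lambda$. Then $\kappa/g_J$ is real, and we put
$H(\sum u_J\phi_J,\sum u'_J\phi_J)=\sum\kappa u_J\bar u'_J/g_J$. This form is
invariant under $M_1,\dots,M_m$. We have $H(\psi,\bv)=\bar\kappa w(\psi)$ and
$w(\bv)=\lambda-1$. As $\kappa+\bar\kappa\lambda=0$, it is also invariant
under $M_0$. Uniqueness follows from irreducibility.

Label the $y_{j,k}$ so that $y_{j,k}=\ex(\tau_{j,k})$. Up to a factor
independent of $J$, the number $g_J$ equals
\[
\prod_{i\in[p]}\sin\pi\Big(\tau_{i,0}+\sum_{k\ge1}\tau_{j_k,k}\Big)\Big/
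\prod_{k\ge1}\ \prod_{j\in[p],\,j\ne j_k}\sin\pi(\tau_{j_k,k}-\tau_{j,k}).
\]
For $J\in\Z^m$, let $r(J)$ be the least integer with
$\tau_{r(J),0}+\sum_{k\ge1}\tau_{j_k,k}>0$. The sign of the displayed quotient
is a fixed sign times $(-1)^{r(J)+|J|}$. The function $r$ is non-increasing in
each $j_k$, and it drops by $p$ when $j_k$ grows by $p$. So the sign is
constant if and only if $r$ drops by exactly $1$ at each step. This is (2). It
also means that $r(J)+|J|$ is constant. Shifting the numbering of $\cY_0$ to
make this constant zero, we get (3).
\end{proof}

\begin{lemma}\label{lem:finite}
The group $\Mon$ is finite if and only if each $\cY_k$ consists of distinct
roots of unity and all Galois conjugates of $(\cY_0,\dots,\cY_m)$ satisfy the
conditions of Lemma \ref{lem:herm}. The group $G$ is finite if and only if
$\Mon$ is finite after a twist.
\end{lemma}
\begin{proof}
The first statement follows by the argument of \cite[Theorem 4.8]{BH}. Let
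$\Mon$ be finite. The minimal polynomial of $M_k$ is $P_k$, so $\cY_k$ consists
of distinct roots of unity; for $k=0$ we use symmetry. Every conjugate group
is finite and so preserves a definite form. Conversely, the maps
\eqref{eq:Levelt} have matrices over a ring of cyclotomic integers. If all
conjugate forms are definite, then $\Mon$ is discrete in a compact group.

If $G$ is finite, a power of each $M_k$ centralizes $\Rf$. It then centralizes
$\Mon$ and is a scalar. After a twist, $M_1,\dots,M_m$ have finite order, and
$\Mon=\Rf\cdot\langle M_1,\dots,M_m\rangle$ is finite. The converse is clear.
\end{proof}

\subsection{Proof of Theorem \ref{th:finite}}
The last assertion follows from the proof of Lemma \ref{lem:finite}. For the
classification we use the following consequence of the Shephard--Todd list.

\begin{fact}[\cite{ST}]\label{fact:ST}
Let a finite irreducible subgroup of $GL_N(\C)$, $N\ge2$, be generated by
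reflections of determinant $\lambda$. Then $\lambda$ has order $2$, $3$, $4$
or $5$. The order is $2$ or $3$ if $N\ge3$, and it is $2$ if $N\ge5$.
\end{fact}

Suppose that $G$ is finite, and twist so that $\Mon$ is finite. The
restrictions at the elements of $\cY_k$ have finite groups $G$, of degree
\[
N_k=\prod_{l\ne k}n_l\Big/\gcd_{l\ne k}n_l\ \ge\ \max_{l\ne k}n_l\ \ge\ 2.
\]
If $n_k>1$, then $y^p$ is not constant on $\cY_k$, and so neither is
$\lambda_y$.

\smallskip\noindent\emph{Step 1: $\lambda=-1$.}
The degree $N$ is at least the product of the two largest $n_k$. So
$N\ge4$, and $N=4$ forces $n_k\le2$ for all $k$. Suppose that $\lambda\ne-1$.
By Fact \ref{fact:ST}, $N=4$ and $\lambda$ has order $3$. Take $k$ with
$n_k=2$. By \eqref{eq:lambday}, the two values of $\lambda_y$ have product
$\lambda^2$, and their orders lie between $2$ and $5$. So both have order $3$.
Being distinct, they have product $1$, a contradiction.

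If $m\ge3$, exactly two of the $n_k$ exceed $1$. Otherwise we could take $k$
with $n_k>1$ and apply Step 1 to all restrictions at $y\in\cY_k$, and
$\lambda_y$ would be constant.

\smallskip\noindent\emph{Step 2: the possible types.}
Fix $j_k$ and average \eqref{eq:D} over the other indices, of which there are
at least two. This gives $0<\gamma+\epsilon_{j,k}<1$. Averaging once more
gives $\gamma=1/2$. By \eqref{eq:lambday} and Fact \ref{fact:ST},
\[
\epsilon_{j,k}\in E=\{0,\pm\tfrac16,\pm\tfrac14,\pm\tfrac1{10},\pm\tfrac3{10}\}.
\]
If $n_k>1$, some $\epsilon_{j,k}$ is non-zero, so $N_k\le4$. Moreover
\begin{equation}\label{eq:small}
N_k\ge3\quad\Longrightarrow\quad\epsilon_{j,k}\in\{0,\pm\tfrac16\}\text{ for all }j.
\end{equation}
Since there are two such $k$, all $n_l$ are at most $4$. All of this holds for
every Galois conjugate.

Fix $k$ with $n=n_k>1$ and drop it from the notation. The set $\bar\cY$ is a
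multiple of $\{\ex((j+\epsilon_j)/n)\}$. In every conjugate, the gaps between
its consecutive points lie between $2/(5n)$ and $8/(5n)$ of a full turn. A
root of unity of order $o$ is conjugate to $\ex(1/o)$. So the ratio of two
elements of $\bar\cY$ has order at most $5n/2$.

If $n=2$, the type is $\sI_\nu$ with $\nu=\frac12-|\epsilon_1|$, that is,
$\nu\in\{\frac13,\frac14,\frac15,\frac25\}$.

Let $n=3$. The non-zero elements of $60E$ are $\pm15$ and $\pm6,\pm10,\pm18$.
Reduction modulo $4$ shows that no three of them have sum zero. So $\bar\cY$ is
a multiple of $\{1,\ex(\pm(1+\epsilon)/3)\}$ with $0\ne\epsilon\in E$. Only
$\epsilon=-1/4$ gives an order at most $7$, and the type is $\sA_3$.

Let $n=4$. As the orders are at most $10$, the differences
$\epsilon_i-\epsilon_j$ have denominator $1$, $2$, $3$ or $5$. So all
$\epsilon_j$ lie in one of the sets $\{\pm\frac16\}$, $\{\pm\frac14\}$,
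$\{\pm\frac1{10},\pm\frac3{10}\}$. The least period is $4$, so we may assume
that $\epsilon_1\ne\epsilon_3$.
\begin{itemize}
\item In the first case, the first and third points have a ratio of order
$12$, which is excluded.
\item In the second case, the signs are cyclically $(+,+,-,-)$, and $\bar\cY$
is a multiple of $\ex(\{0,2,3,5\}/8)$. The conjugate $\ex(\{0,6,1,7\}/8)$ has a
gap $5/8>2/5$.
\item In the third case, put $u_j=10\epsilon_j$. If $u_i\ne u_j$, the bound on
the orders forces $u_i-u_j\equiv2(i-j)\pmod4$. Together with $\sum u_j=0$, this
shows that $u$ is cyclically $(3,1,-1,-3)$ or $(3,-3,-1,1)$. The former is the
type $\sA_4$. The latter gives a multiple of $\ex(\{0,1,4,7\}/10)$, whose
conjugate $\ex(\{0,3,2,1\}/10)$ has a gap $7/10>2/5$.
\end{itemize}
We are left with the following types, for which
$\sigma=\max_j\epsilon_j=-\min_j\epsilon_j$ is as shown.
\[
\begin{array}{c|cccccc}
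\text{type}&\sA_2&\sA_3&\sA_4&\sI_{1/4}&\sI_{1/5}&\sI_{2/5}\\\hline
\sigma&1/6&1/4&3/10&1/4&3/10&1/10
\end{array}
\]
Galois conjugation either fixes or interchanges the last two types, and it
fixes the others.

\smallskip\noindent\emph{Step 3: the possible combinations.}
We now prove necessity and sufficiency together, using Lemma
\ref{lem:finite}. If $\lambda=-1$ and each $\cY_k$ is a multiple of a set of
roots of unity, then a twist turns all elements into roots of unity.

Suppose that exactly two $n_k$ exceed $1$. Then some sequence $\epsilon_{j,l}$
is zero, so the congruences in \eqref{eq:D} impose no constraint on the other
indices. With $\gamma=1/2$, the condition becomes $\sigma+\sigma'<1/2$ for the
two types. The pairs all of whose conjugates satisfy it are those in (a).

Otherwise $m=2$ and all $n_k$ exceed $1$. Let $d=\gcd(d_0,d_1,d_2)$. Replacing
each $\cY_k$ by the set of its $d$-th powers does not affect \eqref{eq:D}, so
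we may assume that $d=1$.

Let all $n_k$ be $2$, so that $p=2$ and $\epsilon_{j,k}=(-1)^j\sigma_k$ with
$|\sigma_k|<1/2$. The condition in (b) is necessary by Lemma \ref{lem:ops}.
Conversely, assume it, and write $\cY_2=\{y,y'\}$. Then $y'/y=\lambda_y$ is a
root of unity different from $1$. After a twist, each $\cY_k$ consists of
distinct roots of unity. In every conjugate, definiteness for the restriction
at $y=\ex(\tau_{0,2})$ gives the inequalities \eqref{eq:D} with $j_2=0$.
Averaging them, we get $0<\gamma+\sigma_2<1$, so $\gamma=1/2$. Adding $1$ to all
three indices changes the sign of $\sum_k\epsilon_{j_k,k}$ and the parity of
$\sum_kj_k$. So the inequalities with $j_2=1$ hold too, and $G$ is finite.

Finally let some $n_k$, say $n_0$, be at least $3$. By \eqref{eq:small},
$\cY_1$ and $\cY_2$ have type $\sA_2$. Since
$N_1=\operatorname{lcm}(n_0,2)\le4$, the set $\cY_0$ has type $\sA_4$ and
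$p=4$. Twist so that $\cY_0$ and $\cY_1$ are the roots of $f_0$ and $f_1$. Then
$\lambda=-1$ says that $\cY_2$ is the set of roots of $f_1$ or of $f_2$. For
$f_1$, the set $\ex(1/3)\cY_1=\ex(\{0,1,3,4\}/6)$ does not interlace with
$\cY_0^{-1}=\cY_0$. For $f_2$, every set in Lemma \ref{lem:herm} (2) is
\[
\ex(\{1,3,7,9\}/12)\quad\text{or}\quad\ex(\{3,5,9,11\}/12),
\]
and both interlace with $\cY_0$. These parameters are Galois stable, so $G$ is
finite. This is (c). \qed

\begin{remark}
The system \eqref{eq:example} is a twist of case (c) with $p=4$. For the
parameters in (c), the form $-\Theta(f(t)g(t^{-1}))$ on
$\Z[t_1,t_2]/(f_1(t_1),f_2(t_2))$ is symmetric by \eqref{eq:vee}. It is
invariant, hence definite. The monomials have square $2$, and $\Rf$ is
generated by the reflections in them. The determinant is
$\pm\prod(1-y_0y_1y_2)$, taken over $y_k\in\cY_k$. This is a unit, since each
$y_0y_1y_2$ has order $20$ or $60$. So we have a unimodular root lattice of
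rank $16$. It is $E_8\oplus E_8$, and $\Rf=W(E_8)\times W(E_8)$.
\end{remark}

\subsection{Proof of Theorem \ref{th:zariski}}
\begin{fact}[{\cite[Proposition 6.4]{BH}}]\label{fact:BH}
A connected irreducible algebraic subgroup of $SL_N(\C)$ which is normalized
by a reflection is $SL_N$, $SO_N$ or $Sp_N$.
\end{fact}

The next lemma is the standard use of this fact; compare \cite[\S\S5, 6]{BH}.

\begin{lemma}\label{lem:tri}
Let $G\subset GL_N(\C)$, $N\ge2$, be irreducible and generated by reflections
of determinant $\lambda$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $G$ is finite.
\item[(ii)] $\lambda=-1$, the identity component $\bar G^0$ is a torus with $N$
distinct weights, and $G$ induces the full symmetric group on the weight
lines.
\item[(iii)] The derived group of $\bar G^0$ is irreducible and equal to $SL_N$,
$SO_N$ or $Sp_N$.
\end{enumerate}
\end{lemma}
\begin{proof}
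Suppose that $\bar G^0$ has several isotypic components. Some generating
reflection $r$ moves one of them. As $r-1$ has rank one, the components are
lines, $r$ transposes two of them, and $\det r=-1$. A transitive group
generated by transpositions is the symmetric group, so (ii) holds.

Otherwise $\C^N=W_1\otimes W_2$, where $\bar G^0$ acts irreducibly on $W_1$ and
trivially on $W_2$, and each element of $G$ has the form $r_1\otimes r_2$. If
$r_2$ is not a scalar, we triangularize $r_1$ and see that $r_1\otimes r_2-1$
has rank at least $\dim W_1$. If $r_2$ is a scalar, the rank is divisible by
$\dim W_2$. So $W_1$ or $W_2$ is a line. If $W_2$ is a line, Fact
\ref{fact:BH} gives (iii). If $W_1$ is a line, $\bar G^0$ consists of scalars.
A power of a generating reflection is then a scalar, hence $1$. So $\det G$ is
finite, $\bar G^0$ is trivial, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zariski}]
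Recall that $N\ge4$. We first exclude (ii). In that case the identity
component of the Zariski closure of $\Mon$ is solvable and reductive, so it is
a torus. All elements of $\Mon$ are then semisimple, and no $\cY_l$ has a
repeated element.

Take $k$ with $n_k>1$, and $y\in\cY_k$ with $\lambda_y\ne-1$. The group $G$ of
the restriction at $y$ is virtually abelian of degree at least $2$, so it is
finite by Lemma \ref{lem:tri}. Thus each $\cY_l$ with $l\ne k$ is a multiple of
a set of roots of unity. There are two such $k$, and $\lambda=-1$. So after a
twist all $\cY_l$ consist of roots of unity.

Every Galois conjugate of $\Mon$ again satisfies (ii), and it preserves the
Hermitian form of Lemma \ref{lem:herm}. The summands in Theorem \ref{th:ref}
are mutually orthogonal, because each factor of $\Rf$ is irreducible on one of
them and trivial on the others. Within a summand, the weight lines carry
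distinct characters of $G\cap\bar G^0$. So the form pairs each of them with
exactly one weight line. This defines a permutation commuting with the
symmetric group, which must be trivial as $N\ge3$. Thus $\cV$ is an orthogonal
sum of lines permuted transitively by $\Mon$, and the form is definite. By
Lemma \ref{lem:finite}, $G$ is finite, a contradiction.

So (iii) holds. If the derived group is $SO_N$ or $Sp_N$, then $G$ consists of
similitudes. A reflection fixes a hyperplane on which the bilinear form is
non-zero, so it is an isometry. Hence either $\bar G\supset SL_N$, or $G$
preserves a non-degenerate bilinear form. In the latter case $\bar G=O_N$ and
$\lambda=-1$, or $\bar G=Sp_N$ and $\lambda=1$.

Finally, $M_0$ acts non-trivially on just one summand of $\cV$, and likewise
for $\cV^*$. So $G$ preserves a non-degenerate bilinear form if and only if
$\operatorname{Hom}_{\Rf}(\cV,\cV^*)\ne0$. Taking an eigenvector of $\Z^m$ in
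this space, we see that this means $\cV^*\simeq\cV\otimes\chi$ for some
character $\chi$ of $\Z^m$. By Lemma \ref{lem:ops}, this is the condition in
the theorem.
\end{proof}

\end{document}
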